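\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\bv}[1]{\|#1\|}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Clop}{Clop}

\begin{document}

\title[The CSP Dichotomy and Dependent Choice]{The CSP Dichotomy, Dependent Choice, and Models without Ultrafilters}
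\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CSP Dichotomy, Dependent Choice, ultrafilter, cyclic polymorphism, measure-preserving action}
\subjclass[2020]{Primary 03E25, 03E35; Secondary 08A70, 37A15}

\begin{abstract}
For a finite relational structure $\D$, let $K_\D$ be the assertion that a structure maps homomorphically to $\D$ whenever all of its finite substructures do. K\'atay, T\'oth and Vidny\'anszky proved that $K_\D$ is equivalent to the Ultrafilter Lemma when $\D$ lies on the NP-complete side of the CSP Dichotomy. They asked for a model of ZF+DC in which $K_\D$ holds for exactly the remaining templates.

We construct such a model. In it the Hahn--Banach theorem holds and every set can be linearly ordered, yet every ultrafilter on every set is principal. Thus compactness for a finite template either implies the full Ultrafilter Lemma or, even with the help of these choice principles, does not produce a single nonprincipal ultrafilter.

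The proof rests on two facts that involve no set theory. An idempotent cyclic operation of prime arity, applied to independent samples, fixes only finitely many distributions on a finite set. And the absence of irrational eigenvalues passes from a measure-preserving system to any extension whose conditional $n$-point probabilities take finitely many values for each $n$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, structures are relational, with a finite signature and a nonempty universe. Let $\D$ be a finite structure, called the \emph{template}. An \emph{instance} of $\D$ is a structure $\X$ of the same signature and of any cardinality. A \emph{solution} of $\X$ is a homomorphism $\X\to\D$, and $\X$ is \emph{finitely solvable} if each of its finite substructures has a solution. The Constraint Satisfaction Problem (CSP) of $\D$ asks which finite instances have a solution. Graph coloring, $k$-SAT and linear equations over a finite field can all be put in this form.

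The complexity of a CSP is governed by the \emph{polymorphisms} of its template, the homomorphisms $\D^n\to\D$. An operation of arity at least $2$ is \emph{cyclic} if its value is unchanged when the arguments are rotated. We write $(*)_\D$ if $\D$ has a cyclic polymorphism; see \cite{BK12} for equivalent conditions. By the Dichotomy Theorem of Bulatov \cite{Bul} and Zhuk \cite{Zhuk}, the CSP of $\D$ is in P when $(*)_\D$ holds and is NP-complete otherwise.

K\'atay, T\'oth and Vidny\'anszky found the same dividing line in set theory without the Axiom of Choice. The \emph{compactness principle} $K_\D$ says that every finitely solvable instance of $\D$ has a solution. It is a consequence of the Ultrafilter Lemma (UL).

\begin{theorem}[{\cite[Theorems 1.2 and 2.17]{KTV}}]\label{t:KTV}
If $(*)_\D$ fails, then $K_\D$ and UL are equivalent over ZF. On the other hand, set theory with atoms has a model in which $K_\D$ and $(*)_\D$ are equivalent for all $\D$.
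\end{theorem}

They also give a forcing version of the second statement, on which we comment in Remark~\ref{r:limit}. In both of their models, the instance that cannot be solved is a countable union of finite cycles, so the argument depends on the failure of countable choice for finite sets. This led them to ask whether the dichotomy can be seen in the presence of Dependent Choice (DC).

\begin{problem}[{\cite[Problem 5.3]{KTV}}]\label{p:DC}
Is ZF+DC consistent with the statement that $K_\D\iff(*)_\D$ for every finite $\D$?
\end{problem}

We show that it is, and that the gap between the two sides is much wider than Theorem~\ref{t:KTV} indicates. Below, $\DC_\lambda$ is dependent choice for sequences of length $\lambda$, HB is the Hahn--Banach theorem, and OP says that every set can be linearly ordered.

\begin{theorem}\label{t:main}
Let $M$ be a countable transitive model of ZFC and let $\lambda$ be an infinite cardinal of $M$. Then $M$ has a symmetric extension $N\models\mathrm{ZF}$, with the same cardinals, in which the following hold.
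\begin{enumerate}
\item\label{i:dich} For every finite structure $\D$, $K_\D$ holds if and only if $(*)_\D$ holds.
\item\label{i:dc} $\DC_\lambda$ holds.
\item\label{i:hb} HB and OP hold. In fact, every set injects into $\eta\times2^\omega$ for some ordinal $\eta$.
\item\label{i:uf} Every ultrafilter on $\omega$ is principal. If $M\models V=L$, then every ultrafilter on every set is principal.
\end{enumerate}
\end{theorem}

No large cardinals are needed. Read as a relative consistency result and combined with the first half of Theorem~\ref{t:KTV}, this gives an all-or-nothing form of the dichotomy.

\begin{corollary}\label{c:main}
Assume that ZF is consistent, and let $\D$ be a finite structure.
\begin{enumerate}
\item If $(*)_\D$ fails, then $\mathrm{ZF}+K_\D$ proves that every filter extends to an ultrafilter.
\item If $(*)_\D$ holds, then $\mathrm{ZF}+\DC+\mathrm{HB}+\mathrm{OP}+K_\D$ does not prove that a nonprincipal ultrafilter exists on any set.
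\end{enumerate}
\end{corollary}

Permutation models cannot give the second statement, even for ZF alone, since their reals are well-orderable.

Our main idea is to let a cyclic polymorphism act on \emph{random} solutions. If its arity is a prime $p$, it induces a polynomial map on probability distributions which is congruent to the Frobenius map modulo $p$. Such a map has only finitely many fixed points. This finiteness lets us add solutions of all easy problems by random forcing while controlling the spectrum of a group action, and the spectrum in turn rules out ultrafilters. We use the bounded width theorem of Barto and Kozik, but not the theorem of Bulatov and Zhuk.

\medskip
\noindent{\sc Roadmap.} Section~\ref{s:outline} reviews earlier work, outlines the proof and states its two forcing-free ingredients. Section~\ref{s:hard} treats the templates for which $(*)_\D$ fails. In Section~\ref{s:easy} we prove the two ingredients, build the model and deduce Theorem~\ref{t:main}. Section~\ref{s:open} contains some questions.

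\section{Background and outline of the proof}\label{s:outline}

\subsection{Compactness principles}
Mycielski \cite{Myc} showed that compactness for $2$-coloring is equivalent to choice for pairs, and L\"auchli \cite{Lau} showed that compactness for $3$-coloring is equivalent to UL. General templates were considered by Rorabaugh, Tardif and Wehlau \cite{RTW}, who proved $K_\D$ in ZF for templates of width $1$.

Several papers have appeared since \cite{KTV}. Tardif \cite{Tar} proved that $K_\D$ yields a non-measurable set whenever $\D$ does not have width $1$. In particular, Solovay's model does not answer Problem~\ref{p:DC}. Li, Shah, Snodgrass, Thornton and Zhou \cite{LSSTZ} showed that width $1$ characterizes provability in ZF, and separated a number of principles on the easy side from one another. Bodor \cite{Bod} extended the hard side of Theorem~\ref{t:KTV} to a class of promise problems.

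\subsection{Models with Dependent Choice}
Pincus \cite{Pin1,Pin2} developed a method for adding DC to independence results about OP and UL; see Holy and Schilhan \cite{HS} for OP with higher dependent choice. Balanced forcing \cite{LZ} produces many models of ZF+DC with fragments of choice, including large fragments of UL \cite{KZ}. Blass \cite{Bla} constructed a model in which all ultrafilters are principal. The closest precedent for our model is due to Pincus and Solovay \cite{PS}, who used random reals to combine DC and HB with the absence of nonprincipal ultrafilters. From them we take the idea that, in a random extension, measures can be made symmetric by averaging.

Solutions cannot be made symmetric so easily, as the next remark shows.

\begin{remark}\label{r:limit}
In a permutation model, an accumulation point of solutions that are invariant under larger and larger finite groups is invariant under their union. The analogue for names is false. Let the finite bit flips act on Cohen forcing, with generic real $x$. The finite modifications of $x$ split into two halves according to the parity of the number of changes, and this pair of halves has an invariant name. The half containing $x$ with its first $n$ bits set to $0$ has a name invariant under flipping these bits. But no name for a half is invariant under all but finitely many flips: take a condition deciding whether the half contains $x$, and flip a late bit outside its domain.

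The forcing argument in \cite[Lemma 4.9]{KTV} makes a passage to the limit of this kind, which we have not been able to justify. Theorem~\ref{t:KTV} is unaffected. We do not use that argument, and Theorem~\ref{t:main} gives an independent proof of its intended conclusion, \cite[Theorem 2.18]{KTV}.
\end{remark}

\subsection{Hard problems}
In our model, each hard problem already has an unsolvable instance that is a Borel quotient of a Polish space. The \emph{reduced power} $\D^\omega/\fin$ consists of the sequences in $D^\omega$ modulo eventual equality. A relation holds of a tuple of classes if it holds in all but finitely many coordinates.

\begin{proposition}[ZF]\label{p:hard}
The instance $\D^\omega/\fin$ is finitely solvable. If $(*)_\D$ fails and this instance has a solution, then there is a nonprincipal ultrafilter on $\omega$.
\end{proposition}

This is a local form of the first half of Theorem~\ref{t:KTV}, and we include the short proof for completeness.

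\subsection{Easy problems}\label{ss:easy}
From now on we work in ZFC unless stated otherwise. We force with a measure algebra on which an abelian group $\Gamma$ acts, preserving the measure. An instance in the symmetric extension can be pictured as a random instance that depends equivariantly on the sample point. We need a solution with the same property. Averaging over $\Gamma$ gives an equivariant \emph{measure} on the solutions, and we can enlarge the probability space so that it carries a sample from this measure.

So far, nothing distinguishes easy problems from hard ones. The distinction comes from the spectrum. An ultrafilter limit of unimodular eigenfunctions is again an eigenfunction. Hence there will be no nonprincipal ultrafilter on $\omega$ if the eigenvalues of the generators of $\Gamma$ are exactly the roots of unity. We must therefore find out which measures can be sampled without creating other eigenvalues.

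A \emph{system} is a probability measure algebra $(\B,\mu)$ with a measure-preserving action of $\Gamma$. A \emph{subsystem} is an invariant complete subalgebra. We call a system \emph{rational} if, for each $\gamma\in\Gamma$, every eigenvalue of $\gamma$ on $L^2(\B)$ is a root of unity. We write $\Clop(Z)$ for the algebra of clopen subsets of a compact zero-dimensional space $Z$. A \emph{measure on $Z$} is a finitely additive probability measure on $\Clop(Z)$.

\begin{definition}\label{d:kernel}
Let $D$ be a finite set and $I$ a $\Gamma$-set, and let $\Gamma$ act on $D^I$ by $(\gamma t)(i)=t(\gamma^{-1}i)$. A \emph{kernel on $D^I$ over $\B$} is a finitely additive map $\kappa$ from $\Clop(D^I)$ to the nonnegative functions in $L^\infty(\B)$ such that $\kappa(D^I)=1$ and $\kappa(\gamma C)=\gamma\kappa(C)$ for all $\gamma$ and $C$. It is \emph{discrete} if there are finite sets $R_n\subseteq[0,1]$ such that $\kappa(C)$ takes its values in $R_n$ whenever $C$ depends on at most $n$ coordinates.
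\end{definition}

A kernel defines a finitely additive measure on the free product $\B\otimes\Clop(D^I)$ by
\[
\mu(b\otimes C)=\int_b\kappa(C)\,d\mu .
\]
This measure is invariant under the diagonal action. Dividing by the null ideal and completing in the metric $\mu(a\mathbin{\triangle}b)$ gives a system $\B[\kappa]$. It has $\B$ as a subsystem, and $\E(1_C\mid\B)=\kappa(C)$. Our first ingredient says that discrete kernels are harmless.

\begin{theorem}\label{t:rational}
If $\B$ is rational and $\kappa$ is a discrete kernel over $\B$, then $\B[\kappa]$ is rational.
\end{theorem}

When $\B$ is trivial, this is close to Helson's theorem on measures whose Fourier coefficients take finitely many values \cite{Hel}.

The second ingredient supplies discrete kernels. Fix a prime $p$. A \emph{cyclic algebra} is a nonempty set $A$ with a $p$-ary cyclic operation $c$ that is \emph{idempotent}, meaning that $c(a,\dots,a)=a$. For finite $A$, let $\Prob(A)$ be the set of probability distributions on $A$. For $\nu\in\Prob(A)$, let $\hat c(\nu)$ be the law of $c(a_1,\dots,a_p)$, where the $a_i$ are independent with law $\nu$. The iteration of such maps was studied by Kun and Szegedy \cite{KS} and by Brown-Cohen and Raghavendra \cite{BR}. We need the set of \emph{fixed measures}
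\[
\Fix(A)=\{\nu\in\Prob(A):\hat c(\nu)=\nu\}.
\]

\begin{theorem}\label{t:finite}
If $A$ is a finite cyclic algebra, then $\Fix(A)$ is finite, and its members have algebraic coordinates.
\end{theorem}

For example, majority on $\{0,1\}$ fixes the two point masses and the fair coin. The operation $x+y+z$ on $(\Z/2\Z)^n$ fixes the uniform distributions on affine subspaces. A projection, in contrast, would fix every distribution.

It remains to select, equivariantly, a measure on solutions all of whose marginals are fixed. A fixed point theorem does not suffice here, since it makes no canonical choice. We regard the selection as a second constraint satisfaction problem, whose domains are the finite sets $\Fix(A)$. This problem turns out to have bounded width, whether or not the original one does. It can therefore be solved canonically from a measure and a linear order, and both are available in our model.

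\section{Hard problems remain hard}\label{s:hard}

We use the following consequence of \cite{BK12} and \cite{BOP}; see also \cite[Section 2]{Bod}. If $(*)_\D$ fails, then one can assign to each $n$-ary polymorphism $f$ of $\D$ a coordinate $\xi(f)\in n$ in such a way that, for every $\tau:n\to m$,
\begin{equation}\label{e:minor}
g(d_0,\dots,d_{m-1})\equiv f(d_{\tau(0)},\dots,d_{\tau(n-1)})\quad\Longrightarrow\quad\xi(g)=\tau(\xi(f)).
\end{equation}
This holds in ZF as well, since we may assume $\D\in L$ and take $\xi$ in $L$.

\begin{proof}[Proof of Proposition~\ref{p:hard}]
To solve a finite substructure, choose representatives of its elements and evaluate them at a sufficiently large coordinate.

Let $h$ be a solution of $\D^\omega/\fin$. Every $\pi:\omega\to n$ gives a polymorphism
\[
h_\pi(d_0,\dots,d_{n-1})=h\big([(d_{\pi(k)})_{k\in\omega}]\big).
\]
Put $u(\pi)=\xi(h_\pi)$ and $U=\{A\subseteq\omega:u(1_A)=1\}$. By \eqref{e:minor} we have $u(\tau\circ\pi)=\tau(u(\pi))$. Taking $\tau=1_B$ for $B\subseteq n$ gives
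\[
\pi^{-1}(B)\in U\iff u(\pi)\in B .
\]
Any finitely many subsets of $\omega$ are preimages under a single $\pi$, so $U$ is an ultrafilter. If $A$ is finite, then $h_{1_A}=h_{1_\emptyset}$, and therefore $A\notin U$.
\end{proof}

\section{Easy problems remain easy}\label{s:easy}

\subsection{Fixed measures}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Take variables $x_a$ for $a\in A$, and put
\[
P_a=\sum_{c(a_1,\dots,a_p)=a}x_{a_1}\cdots x_{a_p}.
\]
A distribution $\nu$ is fixed exactly when $P_a(\nu)=\nu(a)$ for all $a$. Since $p$ is prime, rotation divides the nonconstant tuples into orbits of size $p$. Both the value of $c$ and the monomial are constant on each orbit. By idempotence, it follows that
\[
P_a\equiv x_a^p\pmod p .
\]

Let $d=|A|(p-1)+1$. Consider the linear map $(Q_a)_{a\in A}\mapsto\sum_aQ_aP_a$, from tuples of forms of degree $d-p$ to forms of degree $d$. In the monomial bases its matrix has integer entries. It is onto modulo $p$, because each monomial of degree $d$ is divisible by some $x_a^p$. Hence it is onto over $\Q$.

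In the ring $R=\Q[x_a:a\in A]/(P_a-x_a:a\in A)$, every monomial of degree $d$ is therefore equal to a form $\sum_aQ_ax_a$ of degree $d-p+1<d$. So $R$ is spanned by the finitely many monomials of degree less than $d$. In particular, each $x_a$ is a root in $R$ of some nonzero polynomial $g_a$ with rational coefficients. Evaluation at a fixed measure $\nu$ is a ring homomorphism on $R$, so $g_a(\nu(a))=0$ for every $a$.
\end{proof}

If $f:A\to B$ is a homomorphism of finite cyclic algebras, then the pushforward $f_*$ commutes with $\hat c$, so it maps $\Fix(A)$ into $\Fix(B)$. We now put algebraic structure on these sets. An \emph{averaging algebra} is a finite nonempty set that carries, for each $n\geq2$, an idempotent $n$-ary operation $s_n$ invariant under all permutations of its arguments.

\begin{lemma}\label{l:averaging}
The sets $\Fix(A)$ can be made into averaging algebras in such a way that all the maps $f_*:\Fix(A)\to\Fix(B)$ are homomorphisms.
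\end{lemma}

\begin{proof}
It suffices to treat algebras whose universe is a natural number. The operations can then be transported along isomorphisms, and the result does not depend on the isomorphism used.

Let $\mathcal K$ be the set of families $\Phi=(\Phi_A)_A$ of arbitrary maps $\Phi_A:\Prob(A)\to\Prob(A)$ such that $\Phi_A$ is the identity on $\Fix(A)$, and $\Phi_B\circ f_*=f_*\circ\Phi_A$ for all homomorphisms $f:A\to B$. This set contains the family of identity maps. It is convex, and it is compact in the topology of pointwise convergence. The map $\Phi\mapsto(\hat c\circ\Phi_A)_A$ is continuous and sends $\mathcal K$ into itself. By the Schauder--Tychonoff theorem it has a fixed point $\Phi$. Then $\Phi_A$ takes its values in $\Fix(A)$, and the operations
\[
s_n(\nu_1,\dots,\nu_n)=\Phi_A\Big(\frac{\nu_1+\dots+\nu_n}{n}\Big)
\]
are as required.
\end{proof}

\subsection{Rounding}
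We recall the theorem of Barto and Kozik on weak Prague instances, in the case that we need. Let $A_v$ be averaging algebras indexed by the vertices of a finite simple graph. For each oriented edge $vw$, let $P_{vw}$ be a subalgebra of $A_v\times A_w$ that projects onto both factors, with $P_{wv}=P_{vw}^{-1}$. For $U\subseteq A_v$ and a walk $q$ starting at $v$, let $U+q$ be the image of $U$ under the composition of the relations along $q$. Write $-q$ for the reversed walk.

\begin{theorem}[{\cite{BK14}; see \cite[Section 5]{BK16}}]\label{t:prague}
Suppose that for every vertex $v$, every $U\subseteq A_v$ and all closed walks $q,q'$ at $v$,
\begin{enumerate}
\item[(a)] $U+q=U$ implies $U-q=U$, and
\item[(b)] $U+q+q'=U$ implies $U+q=U$.
\end{enumerate}
Then there are $a_v\in A_v$ with $(a_v,a_w)\in P_{vw}$ for all edges $vw$.
\end{theorem}

The cited result is stated for a language of bounded width on a single domain. To obtain the form above, embed each $A_v$ into $\prod_wA_w$, which is possible by idempotence, and take the language consisting of the $P_{vw}$ and all singletons. It has bounded width unless it pp-interprets linear equations over an abelian group of some finite order $n>1$ \cite[Section 3]{BK16}. In that case $s_n$ would induce an additive operation on the group, giving the contradiction $x=s_n(x,\dots,x)=n\,s_n(x,0,\dots,0)=0$ for all $x$.

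An \emph{ordering} of a finite set $A$ will mean a linear order $\prec$ on its power set that extends strict inclusion. A \emph{morphism} $(A,\prec)\to(B,\prec')$ of averaging algebras with orderings is a surjective homomorphism $f$ such that $U\prec'U'$ implies $f^{-1}(U)\prec f^{-1}(U')$. The next lemma, and the use of Ramsey's theorem in its proof, adapt Brady's treatment of vague solutions in \cite{Bra}.

\begin{lemma}\label{l:rounding}
One can choose an element $r(A,\prec)\in A$ for every averaging algebra $A$ and every ordering $\prec$ of $A$, in such a way that $f(r(A,\prec))=r(B,\prec')$ for all morphisms $f:(A,\prec)\to(B,\prec')$.
\end{lemma}

\begin{proof}
As before, we may assume that all universes are natural numbers. A \emph{rank} on $A$ is an injection $\rho:\mathcal P(A)\to\omega$ that increases along strict inclusions. A morphism $(A,\rho)\to(B,\rho')$ is a surjective homomorphism $f$ with $\rho'(U)=\rho(f^{-1}(U))$ for all $U\subseteq B$.

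We first find elements $r_0(A,\rho)\in A$ that are respected by these morphisms. By compactness it is enough to consider finitely many pairs $(A,\rho)$. There is at most one morphism from one pair to another, because $\rho'(\{b\})$ determines $f^{-1}(b)$. So every endomorphism is the identity, and morphisms in opposite directions are mutually inverse. The graphs of the morphisms between distinct pairs, together with their converses, thus form an instance of the kind considered in Theorem~\ref{t:prague}.

One step of a walk replaces a set $U$ by $f^{-1}(U)$ or by $f(U)$. A step of the first kind preserves the rank and is undone by the reverse step. For a step of the second kind,
\[
\rho'(f(U))=\rho\big(f^{-1}(f(U))\big)\geq\rho(U),
\]
with equality only if $f^{-1}(f(U))=U$, that is, only if the reverse step undoes it. Consequently, if a closed walk takes $U$ back to $U$, then the rank is constant along the walk and every step can be undone. This gives (a). It also gives (b), since $U$ and $U+q$ then have the same rank at the same vertex. Hence $r_0$ exists.

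To find $r$, it is again enough to consider finitely many pairs $(A,\prec)$. For each of them, every subset of $\omega$ of size $2^{|A|}$ is the range of exactly one rank $\rho$ that induces $\prec$. Color this subset by $r_0(A,\rho)$. By Ramsey's theorem, some infinite $H\subseteq\omega$ is homogeneous for all these colorings. Let $r(A,\prec)$ be the color taken on $H$.

Let $f:(A,\prec)\to(B,\prec')$ be a morphism, and let $\rho$ be a rank with values in $H$ that induces $\prec$. Then $\rho'(U)=\rho(f^{-1}(U))$ is a rank with values in $H$ that induces $\prec'$. Therefore
\[
f(r(A,\prec))=f(r_0(A,\rho))=r_0(B,\rho')=r(B,\prec').\qedhere
\]
\end{proof}

\subsection{Discrete extensions}

\begin{proof}[Proof of Theorem~\ref{t:rational}]
Suppose that $\varphi\in L^2(\B[\kappa])$ is nonzero and $\gamma\varphi=\zeta\varphi$, where $\zeta$ is not a root of unity. As $|\zeta|=1$, the function $|\varphi|$ is $\gamma$-invariant. Dividing by it where it is nonzero, we may assume that $\varphi$ is bounded.

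Write $\E$ for the conditional expectation onto $\B$; it commutes with $\gamma$. The functions $1_b1_C$, for $b\in\B$ and $C\in\Clop(D^I)$, span a dense subspace of $L^2(\B[\kappa])$. Hence there is a clopen set $C$ for which $a=\E(1_C\bar\varphi)$ is nonzero. For $n\in\omega$ put
\[
u_n=\gamma^n1_C,\qquad a_n=\E(u_n\bar\varphi)=\zeta^n\gamma^na .
\]
Since $\kappa$ is discrete, all the functions $\E(u_nu_m)=\kappa(\gamma^nC\cap\gamma^mC)$ take their values in one finite set $R$.

Represent $\B$ as the measure algebra of a probability space $\Omega$, and fix representatives of the countably many functions involved. For $x\in\Omega$, let $T(x)\subseteq\mathbb C$ be the closure of $\{a_n(x):n\in\omega\}$. We prove two contradictory claims.

\begin{claim}
The set $T(x)$ is countable for almost every $x$.
\end{claim}

\begin{proof}
For almost every $x$, the matrix $\E(u\bar v)(x)$, indexed by $\varphi,u_0,u_1,\dots$, is positive semidefinite. So there are vectors $v,v_0,v_1,\dots$ in a separable Hilbert space with
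\[
\langle v_n,v_m\rangle\in R,\qquad\langle v_n,v\rangle=a_n(x).
\]
Let $W$ be the weak closure of the bounded set $\{v_n:n\in\omega\}$. Passing to the limit in one variable and then in the other shows that $\langle w,w'\rangle\in R$ for all $w,w'\in W$, including the case $w=w'$. Thus only finitely many distances occur in $W$, and by separability $W$ is countable. It is also weakly compact. Its image under $w\mapsto\langle w,v\rangle$ is therefore a countable compact set, and this set contains $T(x)$.
\end{proof}

\begin{claim}
For $x$ in a set of positive measure, $T(x)$ contains a circle of positive radius.
\end{claim}

\begin{proof}
For $j,k\geq0$, apply the mean ergodic theorem to the unitary operator $\zeta^{j-k}\gamma$ on $L^2(\B)$. It shows that the averages
\[
\frac1L\sum_{n<L}a_n^j\bar a_n^k=\frac1L\sum_{n<L}(\zeta^{j-k}\gamma)^n(a^j\bar a^k)
\]
converge in $L^2(\B)$ to a vector fixed by this operator. If $j\neq k$, the limit is $0$, because $\B$ is rational. If $j=k=1$, the limit has integral $\int|a|^2>0$. Pass to a sequence of values of $L$ along which all these averages converge almost everywhere.

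Let $x$ be a point of convergence at which the limit for $j=k=1$ is positive and $|a_n(x)|\le\|a\|_\infty$ for all $n$. Let $\theta$ be a weak limit point of the probability measures $\frac1L\sum_{n<L}\delta_{a_n(x)}$ along our sequence. Then $\int z^j\bar z^k\,d\theta=0$ for $j\neq k$, so $\theta$ is rotation invariant by the Stone--Weierstrass theorem. Since $\int|z|^2\,d\theta>0$, the support of $\theta$ contains a circle of positive radius. This support is contained in $T(x)$.
\end{proof}

This completes the proof of the theorem.
\end{proof}

We now specify the group. Let $\Gamma$ be the free abelian group on generators $\gamma_\alpha$, $\alpha<\lambda^+$, and let $\Gamma_\beta=\langle\gamma_\alpha:\beta\leq\alpha<\lambda^+\rangle$. An element of a $\Gamma$-set is \emph{supported} if it is fixed by $\Gamma_\beta$ for some $\beta<\lambda^+$. Any $\lambda$ supported elements are fixed by a common $\Gamma_\beta$. A $\Gamma$-set is \emph{small} if it has at most $\lambda$ elements and all of them are supported. The orbit of a supported element is small, since $\Gamma$ is abelian and $|\Gamma/\Gamma_\beta|\leq\lambda$.

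\begin{proposition}\label{p:system}
There is a rational system $\B$ with the following properties.
\begin{enumerate}
\item[(B1)] Every element of $\B$ is supported.
\item[(B2)] For every $\alpha<\lambda^+$ and every root of unity $\zeta$, there is $f\in L^\infty(\B)$ with $|f|=1$ and $\gamma_\alpha f=\zeta f$.
\item[(B3)] If $I$ is small and $\kappa$ is a discrete kernel on $D^I$ over $\B$, then there are an equivariant Boolean homomorphism $\sigma:\Clop(D^I)\to\B$ and a subsystem $\B'$ such that $\E(1_{\sigma(C)}\mid\B')=\kappa(C)$ for all $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\B_0$ be the Haar measure algebra of the product of $\lambda^+$ copies of the profinite integers, with $\gamma_\alpha$ adding $1$ in coordinate $\alpha$. The characters form an orthonormal basis of eigenfunctions, and all of them have finite order. So $\B_0$ is rational. The characters of the single coordinates witness (B2). Each element of $\B_0$ depends on countably many coordinates, which gives (B1).

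Rationality and (B1) are preserved by two operations: passing from $\B$ to $\B[\kappa]$ for a discrete kernel with small index set, and taking the metric completion of the union of a chain of systems. For (B1), this is because the supported elements form a metrically closed subalgebra that contains the generators. For rationality, the first operation is covered by Theorem~\ref{t:rational}. For the second, a nonzero eigenfunction has nonzero conditional expectation onto some member of the chain, and this is an eigenfunction with the same eigenvalue.

Define a chain $(\B_\beta)_{\beta<\lambda^+}$, completing the union at limit stages. To obtain $\B_{\beta+1}$, list all discrete kernels over $\B_\beta$ with small index set, up to renaming the elements of $D$ and $I$. Perform the corresponding extensions one after another, again completing unions at limits. This makes sense because a kernel over a subsystem is also a kernel over the whole system.

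The union $\B$ of the $\B_\beta$ is already complete, as $\lambda^+$ has uncountable cofinality. A kernel over $\B$ with small index set consists of at most $\lambda$ functions, each determined by countably many elements of $\B$. It is therefore a kernel over some $\B_\beta$. If it is discrete, then it was used to extend some subsystem $\B'$, and $\sigma(C)=1\otimes C\in\B'[\kappa]$ witnesses (B3).
\end{proof}

\subsection{The model}
Work in $M$, and let $\B$ be given by Proposition~\ref{p:system}. Let $HS$ be the class of $\B$-names that are hereditarily symmetric with respect to the filter generated by the subgroups $\Gamma_\beta$. For an $M$-generic filter $G$ on $\B$, put
\[
N=\{\dot x^G:\dot x\in HS\}.
\]
Then $M\subseteq N\subseteq M[G]$ and $N\models\mathrm{ZF}$ \cite[Chapter 15]{Jech}. Since $\B$ is ccc, the three models have the same cardinals.

We write $\bv{\psi}$ for Boolean values. As in \cite{Sco}, we identify names for complex numbers of modulus at most $1$, up to forced equality, with functions in the unit ball of $L^\infty(\B)$. This identification respects the arithmetic operations and the action of $\Gamma$.

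For a subgroup $\Delta\leq\Gamma$, call a name $\dot x$ \emph{$\Delta$-invariant} if $\bv{\gamma\dot x=\dot x}=1$ for all $\gamma\in\Delta$. \emph{Invariant} means $\Gamma$-invariant. Such a name need not belong to $HS$. We will often use the following consequence of the Symmetry Lemma: \emph{an object that is forced to be uniquely defined from $\Delta$-invariant names and parameters in $M$ has a $\Delta$-invariant name.} Also, a sequence of invariant names lying in $M$ gives an invariant name for the sequence of their values. For a set $Y\in M$ of names, $Y^\bullet$ denotes the canonical name for $Y^G=\{\dot y^G:\dot y\in Y\}$.

The first lemma is standard; compare \cite{Kar} for its second part.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item If $\dot x$ is $\Gamma_\beta$-invariant for some $\beta<\lambda^+$ and $\dot x^G\subseteq N$, then $\dot x^G\in N$.
\item Every function $\lambda\to N$ in $M[G]$ belongs to $N$. Hence $N$ has the same reals as $M[G]$, and $N\models\DC_\lambda$.
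\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a $\Gamma$-closed set $Y\subseteq HS$ in $M$ with $\dot x^G\subseteq Y^G$. The name that assigns $\bv{\dot y\in\dot x}$ to each $\dot y\in Y$ is fixed by $\Gamma_\beta$, and its value is $\dot x^G$.

(2) Let $\dot f^G$ be such a function, and take $Y\subseteq HS$ in $M$ such that $Y^G$ contains its range. For $\xi<\lambda$ and $\dot y\in Y$, let $b_{\xi,\dot y}=\bv{(\check\xi,\dot y)\in\dot f}$. By the ccc, we can choose in $M$ countable sets $Y_\xi\subseteq Y$ with $\bigvee_{\dot y\in Y_\xi}b_{\xi,\dot y}=\bigvee_{\dot y\in Y}b_{\xi,\dot y}$. Consider the name that assigns $b_{\xi,\dot y}$ to the canonical name for $(\check\xi,\dot y)$, for $\xi<\lambda$ and $\dot y\in Y_\xi$. Its value is $\dot f^G$. By (B1) it is built from at most $\lambda$ supported objects, so it is in $HS$. Finally, $\DC_\lambda$ passes from $M[G]$ to any inner model closed under $\lambda$-sequences.
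\end{proof}

\begin{lemma}\label{l:mean}
Let $\Delta\leq\Gamma$, and let $\dot A$ be a $\Delta$-invariant name for a nontrivial Boolean algebra. Then there is a $\Delta$-invariant name for a finitely additive probability measure on $\dot A$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of names for elements of $\dot A$, up to forced equality. The group $\Delta$ acts on $Y$. Names for measures on $\dot A$ correspond to the families $(m_y)_{y\in Y}$ of $[0,1]$-valued functions in $L^\infty(\B)$ such that
\begin{itemize}
\item $m_y=1$ on $\bv{y=1}$, and $m_y=m_{y'}$ on $\bv{y=y'}$;
\item $m_y=m_{y'}+m_{y''}$ on $\bv{y\text{ is the disjoint join of }y'\text{ and }y''}$.
\end{itemize}
These families form a convex set, which is compact in the product of the weak topologies of $L^2(\B)$. It is nonempty because ZFC is forced. The action of $\Delta$ on names corresponds to $(\gamma m)_y=\gamma(m_{\gamma^{-1}y})$. These are commuting continuous affine maps, so the Markov--Kakutani theorem gives a common fixed point.
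\end{proof}

Call a name $\dot X$ \emph{small} if there are a small $\Gamma$-set $I$ and names $(\dot x_i)_{i\in I}$ such that it is forced that $\dot X=\{\dot x_i:i\in I\}$ and that $\gamma\dot x_i=\dot x_{\gamma i}$ for all $\gamma$ and $i$. Small names are invariant. The $\dot x_i$ need not have distinct values.

\begin{lemma}\label{l:sample}
Let $\dot X$ be a small name.
\begin{enumerate}
\item Let $D$ be a finite set and $\dot\nu$ an invariant name for a measure on $D^{\dot X}$. Suppose that there is a sequence $(R_n)_n\in M$ of finite sets such that every clopen set depending on at most $n$ coordinates is forced to have its measure in $R_n$. Then there is an invariant name for a point in the support of $\dot\nu$.
\item There is an invariant name for an injection $\dot X\to2^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $C\in\Clop(D^I)$, let $\kappa(C)\in L^\infty(\B)$ be the function corresponding to
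\[
\dot\nu\big(\{h\in D^{\dot X}:(h(\dot x_i))_{i\in I}\in C\}\big),
\]
where $C$ is interpreted in the extension by its finite description. By the Symmetry Lemma, $\gamma\kappa(C)=\kappa(\gamma C)$. So $\kappa$ is a discrete kernel. Take $\sigma$ and $\B'$ as in (B3), and let $\dot t$ be the name for an element of $D^I$ with $\bv{\dot t\in C}=\sigma(C)$ for all $C$.

Since $\E(1_{\sigma(C)}\mid\B')=\kappa(C)$, we have $\kappa(C)>0$ on $\sigma(C)$. It is thus forced that, for all $i_1,\dots,i_n\in I$,
\[
\dot\nu\big(\{h:h(\dot x_{i_k})=\dot t(i_k)\text{ for }k=1,\dots,n\}\big)>0 .
\]
It follows that $\{(\dot x_i,\dot t(i)):i\in I\}$ is forced to be a function, and to lie in the support of $\dot\nu$. As $\sigma$ is equivariant, each $\gamma$ sends the name of the $i$th pair to a name for the $(\gamma i)$th pair. So this function has an invariant name.

(2) Apply the construction above to the small name $\dot X\times\omega$, with index set $I\times\omega$, and to the fair coin measure on $2^{\dot X\times\omega}$. Here we can take $R_n=2^{-n}\Z\cap[0,1]$. We obtain an invariant name for the map $\dot x_i\mapsto\dot t(i,\cdot)$ from $\dot X$ to $2^\omega$.

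Fix $i,j\in I$, and put
\[
b=\bv{\dot x_i\neq\dot x_j},\qquad C_n=\{t:t(i,k)=t(j,k)\text{ for all }k<n\}.
\]
Then $\kappa(C_n)$ equals $2^{-n}$ on $b$ and $1$ off $b$. Hence $b\in\B'$ and $\mu(b\wedge\sigma(C_n))=2^{-n}\mu(b)$, which tends to $0$. So $b$ forces $\dot t(i,\cdot)\neq\dot t(j,\cdot)$.
\end{proof}

The next lemma brings the algebra and the ergodic theory together.

\begin{lemma}\label{l:key}
Let $D\in M$ be a finite cyclic algebra, $\dot X$ a small name, and $\dot S$ an invariant name for a nonempty closed subalgebra of $D^{\dot X}$. Then there is an invariant name for an element of $\dot S$.
\end{lemma}

\begin{proof}
Fix in $M$ the operations of Lemma~\ref{l:averaging} and the function $r$ of Lemma~\ref{l:rounding}. In a generic extension, each finite cyclic algebra is isomorphic to one in $M$, and the latter acquires no new fixed measures, by Theorem~\ref{t:finite}. So, by transport along isomorphisms, the operations are defined on every $\Fix(A)$ in the extension, and $r$ is defined on all subalgebras of these with orderings. Their properties are retained. We now argue in the extension, checking that each object we construct has an invariant name.

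\smallskip
\emph{Step 1: a measure on the fixed measures.} For finite $F\subseteq X$, let $S_F$ be the projection of $S$ to $D^F$. The averaging algebras $\Fix(S_F)$ form an inverse system under taking marginals. Its limit $Z_0$ is compact and zero-dimensional, and we view its points as measures on $D^X$. By idempotence $Z_0$ contains the point masses of elements of $S$, so it is nonempty. Lemma~\ref{l:mean} gives a measure $m$ on $Z_0$ with an invariant name. Let $m_F$ be its image on $\Fix(S_F)$.

Fix in $M$ an enumeration $t_1,t_2,\dots$ of all terms in the symbols $s_n$. Let $m_{F,k}$ be the law of $t_k$ when its variables are independent with law $m_F$, and put
\[
m'_F=\sum_{k\geq1}2^{-k}m_{F,k}.
\]
The support $A_F$ of $m'_F$ is the subalgebra of $\Fix(S_F)$ generated by the support of $m_F$. The marginal maps are homomorphisms, so for $F\subseteq F'$ they send $m'_{F'}$ to $m'_F$, and hence map $A_{F'}$ onto $A_F$. Let $Z\subseteq Z_0$ be the inverse limit of the $A_F$. It projects onto each $A_F$, and the $m'_F$ define a measure $m'$ on $Z$ that is positive on all nonempty clopen sets. All these objects are defined from $X$, $S$, $m$ and parameters in $M$.

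\smallskip
\emph{Step 2: orderings.} Let $I$ and $(\dot x_i)_{i\in I}$ witness that $\dot X$ is small. Under any $\nu\in Z$, the law of $(h(x_{i_1}),\dots,h(x_{i_n}))$ belongs to $\Fix(D^n)$, since it is the image of a fixed measure under a homomorphism. For $U\subseteq\Fix(D^n)$, the condition that this law belongs to $U$ defines a clopen subset of $Z$, and every clopen subset arises in this way. Thus $\Clop(Z)$ has a small name, with index set
\[
\bigsqcup_{n}I^n\times\mathcal P(\Fix(D^n)).
\]
By Lemma~\ref{l:sample}(2), there is an injection $\Clop(Z)\to2^\omega$ with an invariant name.

Order $\Clop(Z)$ by the value of $m'$, breaking ties by the lexicographic order of the images in $2^\omega$. This linear order extends strict inclusion. Pulling subsets of $A_F$ back to $Z$ gives an ordering $\prec_F$ of $A_F$, and the marginal maps are morphisms $(A_{F'},\prec_{F'})\to(A_F,\prec_F)$.

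\smallskip
\emph{Step 3: rounding and sampling.} By Lemma~\ref{l:rounding}, the elements $r(A_F,\prec_F)$ are the marginals of a single measure $\nu\in Z$. It has an invariant name. The hypothesis of Lemma~\ref{l:sample}(1) holds for $\nu$ with
\[
R_n=\{\nu'(C):\nu'\in\Fix(D^n),\ C\subseteq D^n\},
\]
which is finite by Theorem~\ref{t:finite}. So some point $h$ in the support of $\nu$ has an invariant name. The restriction of $h$ to each finite $F$ lies in $S_F$. As $S$ is closed, $h\in S$.
\end{proof}

We pass from small instances to arbitrary ones by treating one orbit at a time. This is a familiar scheme in proofs of UL in symmetric models; see \cite{Ran}.

\begin{proposition}\label{p:easy}
If $(*)_\D$ holds, then $N\models K_\D$.
\end{proposition}

\begin{proof}
Both $(*)_\D$ and $K_\D$ are preserved by homomorphic equivalence. We may therefore assume that $\D\in M$ and that $\D$ is a core, so that all its endomorphisms are automorphisms. Take a cyclic polymorphism of arity $n$ and a prime $p$ dividing $n$. Repeating a list of $p$ arguments $n/p$ times gives a cyclic polymorphism $c$ of arity $p$. After composing with the inverse of the automorphism $d\mapsto c(d,\dots,d)$, we may assume that $c$ is idempotent. Then $(D,c)$ is a cyclic algebra.

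Let $\X\in N$ be a finitely solvable instance, with a name $\dot\X\in HS$. We first embed it into an instance with an invariant name. Consider those members $\X'$ of $\{\gamma\dot\X:\gamma\in\Gamma\}^\bullet$ that are finitely solvable instances of $\D$, and form their disjoint union, whose elements are the pairs $(\X',x)$. Choose a $\Gamma$-closed set $Y\subseteq HS$ in $M$ such that $Y^G$ contains the universe of this union. Let $\dot\Y$ name the structure on $Y^\bullet$ whose relations are those of the disjoint union, restricted to $Y^\bullet$. This name is invariant and is forced to be finitely solvable. The map $x\mapsto(\X,x)$ is a homomorphism $\X\to\dot\Y^G$ in $N$. By Lemma~\ref{l:basic}(1), it suffices to find an invariant name for a solution of $\dot\Y$.

Enumerate the $\Gamma$-orbits of $Y$ in $M$ as $(O_\xi)_{\xi<\eta}$. Each $O_\xi^\bullet$ is a small name. By recursion in $M$, we choose invariant names $\dot h_\xi$ for functions $O_\xi^\bullet\to D$ such that it is forced that some solution of $\dot\Y$ extends all $\dot h_{\xi'}$ with $\xi'\leq\xi$.

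At stage $\xi$, consider the set of solutions that extend all $\dot h_{\xi'}$ with $\xi'<\xi$. It is forced to be closed, and to be nonempty by compactness in the full generic extension. It is a subalgebra of $D^{Y^\bullet}$, because $c$ is an idempotent polymorphism. Its projection to $D^{O_\xi^\bullet}$ is thus a nonempty closed subalgebra with an invariant name, and Lemma~\ref{l:key} provides $\dot h_\xi$.

The union of the $\dot h_\xi$ has an invariant name. It is defined on all of $Y^\bullet$, and each of its finite restrictions extends to a solution. So it is a solution.
\end{proof}

\begin{proposition}\label{p:choice}
In $N$, HB holds and every set injects into $\eta\times2^\omega$ for some ordinal $\eta$.
\end{proposition}

\begin{proof}
Over ZF, HB is equivalent to the existence of a finitely additive probability measure on every nontrivial Boolean algebra \cite{Lux}. Such an algebra in $N$ has a $\Gamma_\beta$-invariant name for some $\beta$. We may assume that the name is forced to be a nontrivial Boolean algebra, by replacing it with the two-element algebra wherever it is not one. Lemma~\ref{l:mean} gives a $\Gamma_\beta$-invariant name for a measure on it. By Lemma~\ref{l:basic}, this measure belongs to $N$.

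Given $X\in N$, take a $\Gamma$-closed set $Y\subseteq HS$ in $M$ with $X\subseteq Y^G$, and enumerate its orbits as $(O_\xi)_{\xi<\eta}$. Using Lemma~\ref{l:sample}(2), choose in $M$ invariant names for injections $j_\xi:O_\xi^G\to2^\omega$. Send $y\in Y^G$ to $(\xi,j_\xi(y))$, where $\xi$ is least with $y\in O_\xi^G$. This injection has an invariant name, so it belongs to $N$.
\end{proof}

\begin{proposition}\label{p:ultra}
In $N$, every ultrafilter on $\omega$ is principal. If $M\models V=L$, then the same holds for ultrafilters on arbitrary sets.
\end{proposition}

\begin{proof}
Suppose that $\dot U\in HS$ and that $\dot U^G$ is a nonprincipal ultrafilter on $\omega$ in $N$. By Lemma~\ref{l:basic}(2) it is one in $M[G]$, and some $b\in G$ forces this. By (B1), some generator $\gamma=\gamma_\alpha$ fixes both $\dot U$ and $b$.

In $M$, choose roots of unity $\zeta_n$ converging to a number $\zeta$ that is not a root of unity. By (B2), choose $f_n$ with $|f_n|=1$ and $\gamma f_n=\zeta_nf_n$. Regard the $f_n$ as names for complex numbers. Let $f\in L^\infty(\B)$ vanish off $b$ and satisfy
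\[
b\Vdash f=\lim_{n\to\dot U}f_n .
\]
Then $|f|=1$ on $b$. By the Symmetry Lemma, $\gamma f$ also vanishes off $b$, and
\[
b\Vdash\gamma f=\lim_{n\to\dot U}\zeta_nf_n=\zeta f .
\]
So $\zeta$ is an eigenvalue of $\gamma$, contrary to the rationality of $\B$.

For the second statement, suppose that $N$ has a nonprincipal ultrafilter $U$ on some set. By Proposition~\ref{p:choice}, we may take this set to be $\eta\times2^\omega$. In $N$ the ultrafilter $U$ is countably complete, since otherwise it would have a nonprincipal image on $\omega$. Each bit of the second coordinate is constant on a set in $U$, so the second coordinate itself is constant on a set in $U$. Hence the image $U'$ of $U$ on $\eta$ is nonprincipal and countably complete.

Take a name $\dot U'$ for it. Some $b\in G$ forces that $\dot U'$ restricts to a nonprincipal ultrafilter on the algebra $\mathcal P(\eta)^M$, closed under intersections of $\omega$-sequences from $M$. Then, in $M$,
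\[
A\mapsto\mu\big(b\wedge\bv{\check A\in\dot U'}\big)/\mu(b)
\]
is a countably additive probability measure on all subsets of $\eta$ that vanishes on singletons. By Ulam's theorem, either $M$ has a measurable cardinal or the Continuum Hypothesis fails in $M$. Neither is possible if $M\models V=L$; see \cite[Chapters 10, 13 and 17]{Jech}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Statements \eqref{i:dc}, \eqref{i:hb} and \eqref{i:uf} follow from Lemma~\ref{l:basic}, Proposition~\ref{p:choice} and Proposition~\ref{p:ultra}, respectively. If $(*)_\D$ holds, then $N\models K_\D$ by Proposition~\ref{p:easy}. If $(*)_\D$ fails, then by Propositions~\ref{p:hard} and~\ref{p:ultra} the finitely solvable instance $\D^\omega/\fin$ has no solution in $N$. This proves \eqref{i:dich}.
\end{proof}

\section{Open problems}\label{s:open}

Theorem~\ref{t:main} cannot hold for all $\lambda$ in a single model, since $\forall\lambda\,\DC_\lambda$ is equivalent to the Axiom of Choice. Another natural strengthening of DC is choice for well-ordered families. It fails in $N$, where the reals are a well-ordered union of well-orderable sets but cannot be well-ordered.

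\begin{problem}
Is choice for well-ordered families consistent with ZF and the statement that $K_\D\iff(*)_\D$ for every finite $\D$?
\end{problem}

Our proof applies a polymorphism to its own outputs. This is not possible for the promise compactness principles of \cite{Bod}.

\begin{problem}
Does the compactness principle of every finite promise template either imply UL or hold in a model of ZF+DC without nonprincipal ultrafilters?
\end{problem}

Finally, Theorem~\ref{t:finite} and Lemma~\ref{l:averaging} turn finite cyclic algebras into finite algebras of bounded width, and they do so functorially.

\begin{problem}
Describe the fixed measures of a finite cyclic algebra. Can they be used in algorithms for finite instances?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BK12} L.~Barto and M.~Kozik, \emph{Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem}, Log. Methods Comput. Sci. \textbf{8} (2012), no.~1.

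\bibitem{BK14} L.~Barto and M.~Kozik, \emph{Constraint satisfaction problems solvable by local consistency methods}, J. ACM \textbf{61} (2014), no.~1, Art.~3.

\bibitem{BK16} L.~Barto and M.~Kozik, \emph{Robustly solvable constraint satisfaction problems}, SIAM J. Comput. \textbf{45} (2016), 1646--1669; arXiv:1512.01157.

\bibitem{BOP} L.~Barto, J.~Opr\v{s}al and M.~Pinsker, \emph{The wonderland of reflections}, Israel J. Math. \textbf{223} (2018), 363--398.

\bibitem{Bla} A.~Blass, \emph{A model without ultrafilters}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{25} (1977), 329--331.

\bibitem{Bod} B.~Bodor, \emph{Equivalences of promise compactness principles}, arXiv:2604.08365, 2026.

\bibitem{Bra} Z.~Brady, \emph{Notes on CSPs and polymorphisms}, arXiv:2210.07383.

\bibitem{BR} J.~Brown-Cohen and P.~Raghavendra, \emph{Combinatorial optimization algorithms via polymorphisms}, arXiv:1501.01598, 2015.

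\bibitem{Bul} A.~A.~Bulatov, \emph{A dichotomy theorem for nonuniform CSPs}, Proc. 58th FOCS, 2017, 319--330.

\bibitem{Hel} H.~Helson, \emph{On a theorem of Szeg\H{o}}, Proc. Amer. Math. Soc. \textbf{6} (1955), 235--242.

\bibitem{HS} P.~Holy and J.~Schilhan, \emph{The ordering principle and higher dependent choice}, arXiv:2510.14821, 2025.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kar} A.~Karagila, \emph{Preserving dependent choice}, Bull. Pol. Acad. Sci. Math. \textbf{67} (2019), 19--29.

\bibitem{KTV} T.~K\'atay, L.~M.~T\'oth and Z.~Vidny\'anszky, \emph{The CSP Dichotomy, the Axiom of Choice, and cyclic polymorphisms}, arXiv:2310.00514.

\bibitem{KZ} J.~Kowalczyk and J.~Zapletal, \emph{More on the Boolean Prime Ideal Theorem}, arXiv:2607.16747, 2026.

\bibitem{KS} G.~Kun and M.~Szegedy, \emph{A new line of attack on the dichotomy conjecture}, European J. Combin. \textbf{52} (2016), 338--367.

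\bibitem{LZ} P.~B.~Larson and J.~Zapletal, \emph{Geometric Set Theory}, Math. Surveys Monogr. 248, Amer. Math. Soc., 2020.

\bibitem{Lau} H.~L\"auchli, \emph{Coloring infinite graphs and the Boolean prime ideal theorem}, Israel J. Math. \textbf{9} (1971), 422--429.

\bibitem{LSSTZ} A.~Li, I.~Shah, M.~Snodgrass, R.~Thornton and R.~Zhou, \emph{Compactness principles for CSPs and the Axiom of Choice}, arXiv:2609.33873, 2026.

\bibitem{Lux} W.~A.~J.~Luxemburg, \emph{Reduced powers of the real number system and equivalents of the Hahn--Banach extension theorem}, Applications of Model Theory to Algebra, Analysis, and Probability, Holt, Rinehart and Winston, 1969, 123--137.

\bibitem{Myc} J.~Mycielski, \emph{Some remarks and problems on the colouring of infinite graphs and the theorem of Kuratowski}, Acta Math. Acad. Sci. Hungar. \textbf{12} (1961), 125--129.

\bibitem{Pin1} D.~Pincus, \emph{Adding dependent choice}, Ann. Math. Logic \textbf{11} (1977), 105--145.

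\bibitem{Pin2} D.~Pincus, \emph{Adding dependent choice to the prime ideal theorem}, Logic Colloquium 76, North-Holland, 1977, 547--565.

\bibitem{PS} D.~Pincus and R.~M.~Solovay, \emph{Definability of measures and ultrafilters}, J. Symbolic Logic \textbf{42} (1977), 179--190.

\bibitem{Ran} B.~Ransom, \emph{On BPI in symmetric extensions, Part 1}, arXiv:2511.21684, 2025.

\bibitem{RTW} D.~Rorabaugh, C.~Tardif and D.~Wehlau, \emph{Logical compactness and constraint satisfaction problems}, Log. Methods Comput. Sci. \textbf{13} (2017), no.~1.

\bibitem{Sco} D.~Scott, \emph{A proof of the independence of the continuum hypothesis}, Math. Systems Theory \textbf{1} (1967), 89--111.

\bibitem{Tar} C.~Tardif, \emph{Constraint satisfaction problems, compactness and non-measurable sets}, Log. Methods Comput. Sci. \textbf{22} (2026), no.~3, 1:1--1:8.

\bibitem{Zhuk} D.~Zhuk, \emph{A proof of the CSP dichotomy conjecture}, J. ACM \textbf{67} (2020), no.~5, Art.~30.

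\end{thebibliography}

\end{document}
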